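# Deterministic robust preparation of arbitrary bosonic states with an optimal number of parity checks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a scheme that converts an unknown state of $N$ photons in $M$ modes into any prescribed pure state, exactly and with probability one. It uses passive optics, a polarization-insensitive non-absorbing parity check detector, and a constant number of spare photons, which are returned at the end. For all $N,M\ge2$ it performs $O(\sqrt D)$ checks, where $D=\binom{N+M-1}{N}$ is the dimension of the state space. We prove that almost every target requires this order. For two modes the optimal number is therefore $\Theta(\sqrt N)$. We also determine how many spare photons determinism itself requires. With none, every state can be prepared asymptotically deterministically, but some states can never be prepared with certainty. With one, every state can be prepared with certainty.

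*Introduction.* Entangled states of light are resources for communication, computation and sensing [1,2]. Many of them, such as NOON states, place several photons in the same mode. They are hard to create because photons barely interact, and they are degraded by noise on the way to the user. Piccolini, Giovannetti and Lo Franco [3,4] addressed both problems at the receiver. Using passive optical (PO) devices and a non-absorbing parity check detector, they turn any polarization state of two separated photons into a Bell or NOON state. After $j$ rounds the failure probability is $(3/4)^j$. An extension to the $N$-partite, $N$-level singlet succeeds with probability $N^{-N}$ [5].

In this Letter, we show that the same detector prepares *every* state of $N$ photons in $M$ modes from *every* input, with *zero* failure probability. For all $N,M\geq2$, the protocol uses $O(\sqrt D)$ checks, with $D=\binom{N+M-1}{N}$, and a number of spare photons bounded by an absolute constant. A matching lower bound holds even if postselection is allowed.

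Earlier results cover parts of this task. Parity measurements give deterministic gates and Bell analysis for qubits [6–8]. General multiphoton states can be prepared exactly but probabilistically by photon catalysis [9]. For a fixed number of modes, they can be prepared approximately with polynomially many Kerr gates [10]. The closest result is that of Wei, Liu and Liu [11]. They prove that $\Theta(\sqrt{2^q})$ uses of a given number-preserving non-Gaussian gate are necessary and sufficient to prepare a state of $q$ dual-rail qubits. Like them and Ref. [12], we store many amplitudes in the path of a single photon, and like them we obtain the lower bound by counting dimensions. Our new step is an exact passage from such an encoding to modes of arbitrary occupation, within the square-root budget. For two modes, that budget is far smaller than the number of photons to be moved.

Finally, we examine the spare photons. Without them, that is, with exactly the devices of Ref. [3], we extend asymptotically deterministic preparation to all states. We prove that certainty is then impossible in general, and that a single spare photon restores it.

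*Notation.* Let $\mathcal H_{N,M}$ be the $D$-dimensional space of $N$ photons in $M$ modes, with Fock basis $|\mathbf n\rangle=|n_1,\dots,n_M\rangle$. We write $|N\rangle_\mu$ when all photons are in mode $\mu$. A mode specifies both path and polarization, so Ref. [3] concerns $\mathcal H_{2,4}$.

A PO operation $\Gamma(U)$ applies a unitary $U$ to finitely many modes, which may include vacuum modes [13]. These operations are not counted and may depend on earlier outcomes. The detector measures the parity of the photon number in one beam. PO operations can route any one or two modes into that beam, so a *check* is a projective measurement

$$\Pi_\pm=\tfrac12\,[1\pm\Gamma(R)],\qquad R=1-2Q, \tag{1}$$

where $Q$ projects onto one or two modes. If $Q$ projects onto a single mode $v$, we call $\Gamma(R)=(-1)^{\hat n_v}$ a *reflection*.

A *spare photon* enters in its own beam and must end in a fixed mode. Its initial polarization is arbitrary, since one check and a rotation reset it. A protocol is *deterministic* if it uses a bounded number of checks and outputs the target $|\psi\rangle$ for every input in $\mathcal H_{N,M}$ and every sequence of outcomes. It is then insensitive to any prior noise that keeps the photons in these modes. All implicit constants below are absolute.

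*Parity-based operations.* Our basic *gate* is $C_{ab}=(-1)^{\hat n_a\hat n_b}$. We obtain it from the construction of Ref. [6], which we verify for arbitrary photon numbers. One spare photon, the helper, is prepared in mode $h_+$, where $h_\pm=(h_0\pm h_1)/\sqrt2$. We check the pair $(h_1,a)$, then the pair $(h_-,b)$, then the mode $h_1$, and obtain parities $s,t,u$.

Consider one Fock component. The first check leaves the helper in $h_{(n_a+s)\bmod 2}$. The second leaves it in $h_+$ or $h_-$ according as $n_b+t$ is even or odd. The third leaves it in $h_u$. The product of the three overlaps is

$$2^{-3/2}\,(-1)^{(n_a+s+u)(n_b+t)}. \tag{2}$$

Up to a global sign, this is $C_{ab}$ times known $\pi$ phase shifts, which we undo. A gate thus costs three checks, and the helper can be reused.

If mode $a$ holds at most one photon, $C_{av}$ is a reflection controlled by that photon. The exchange of two modes is a reflection, and a real beam splitter is a product of two reflections. A phase shift of a mode $b$ is also a product of two: exchange $b$ with a vacuum mode $w$, then apply $w\leftrightarrow e^{i\phi}b$. The controlled versions of all these operations therefore cost at most two gates. We build five tools from them.

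(i) *Registers.* A $K$-register is one spare photon in $K$ modes. Every unitary on it is a PO operation, and $K$ checks measure it. A $K_1K_2$-register can be split into two,

$$|x,y\rangle|0\rangle\longrightarrow|x\rangle|y\rangle, \tag{3}$$

with at most $2K_1K_2$ gates. First, each mode $(x,y)$ controls the exchange $0\leftrightarrow y$ in the second register. Then each mode $y$ of the second register controls the exchanges $(x,y)\leftrightarrow(x,0)$ in the first. The inverse circuit joins two registers.

(ii) *Qubits.* Set $L=\lceil\log_2D\rceil$ and $\ell=\lceil L/16\rceil$. We use $O(L)$ qubits, stored at most $\ell$ at a time in registers of at most $2^\ell$ modes. This takes $O(1)$ photons. Unitaries within one register are free. A controlled-$Z$ between qubits in different registers needs one gate for each pair of modes in which both qubits equal 1.

We call a *step* either a unitary on at most three qubits, or a real beam splitter or phase shift controlled by a qubit. Each step costs $O(4^\ell)=O(D^{1/8})$ gates.

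(iii) *Arbitrary qubit states.* Take $2h$ qubits, with $h=\lceil L/2\rceil$, and store each half in at most eight registers of its own. Join each half into a single register of size $K=2^h$. Let $\lambda_i$ be the Schmidt coefficients of a state $|\chi\rangle$ across the two halves, as in Ref. [14].

A PO operation maps $|0\rangle|0\rangle$ to $\sum_i\lambda_i|i\rangle|0\rangle$, and $K-1$ controlled exchanges give $\sum_i\lambda_i|i\rangle|i\rangle$. Two more PO operations rotate to the Schmidt bases, and we split the registers again. The result is a unitary $U_\chi$ on the $2h$ qubits with $U_\chi|0\rangle=|\chi\rangle$. It costs $O(K)=O(\sqrt D)$ gates.

(iv) *Counting.* Take $\nu=\lceil\log_2(N+1)\rceil$ qubits. The map $|x\rangle|n\rangle_a\to|x\pm n\bmod2^\nu\rangle|n\rangle_a$ is performed exactly by Fourier addition [15]. We Fourier transform the qubits, let qubit $j$ control the phase shift $\exp(\pm2\pi i\,2^{j-\nu}\hat n_a)$, and transform back. This takes $O(\nu^2)$ steps.

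(v) *Arithmetic.* Call a function with $O(L)$ input and output bits *easy* if it has a fan-in-two Boolean circuit of depth $d=(\log L)^{O(1)}$. An output bit can be added to a qubit recursively [16]: compute the two inputs of the last Boolean gate, apply that gate, and uncompute the inputs. This uses $O(4^d)=D^{o(1)}$ steps and $2d=O(L)$ scratch qubits, which are restored on every input.

Addition, comparison, multiplication and division of $L^{O(1)}$-bit numbers have such depth [17]. So do products of $O(L)$ factors, evaluated as a tree, and square roots, evaluated by $O(\log L)$ Newton iterations. Hence $\arcsin\sqrt{k/n}$ to $O(L)$ bits is easy. Indeed, for $x\le1/2$ it suffices to keep $O(L)$ terms of $\arcsin\sqrt x=\sqrt x\sum_jc_jx^j$, where $0<c_j\le1$. For $x>1/2$ we use $\pi/2-\arcsin\sqrt{1-x}$.

*Procedure.* We first take $N\ge3$ and start from $|N\rangle_M$. The plan is to prepare a superposition of labels with tool (iii) and to convert each label into a Fock state. The conversion is cheap but approximate, and its error is then removed exactly.

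We need two size estimates. If $M-1\le N$, then $D\geq2^{M-1}$ and $D>N$. If $M-1>N$, then $D\ge2^N$ and $D\ge\binom{M+2}{3}\ge M^3/6$. In both cases

$$\min(N,M-1)\le L,\qquad MN^{1/4}\le D^{1/3+o(1)}. \tag{4}$$

We label Fock states by the combinatorial number system [18]. Put $s_\mu=n_1+\dots+n_\mu$ and

$$f_\mu(s)=\binom{s+\mu-1}{\mu},\qquad r_0=0,\qquad r_\mu=r_{\mu-1}+f_\mu(s_\mu).$$

Then

$$f_\mu(s_\mu)\le r_\mu<f_\mu(s_\mu+1). \tag{5}$$

This is clear for $\mu=1$. For larger $\mu$ it follows by induction from $s_{\mu-1}\le s_\mu$ and Pascal's rule $f_\mu(s)+f_{\mu-1}(s+1)=f_\mu(s+1)$.

Thus $r_\mu$ determines $s_\mu$ and $r_{\mu-1}$. Since $f_{M-1}(N+1)=D$, the label $r(\mathbf n)=r_{M-1}$ is a bijection onto $\{0,\dots,D-1\}$. For $s\le N$, the number $f_\mu(s)$ is a ratio of two products of at most $\min(N,M-1)$ factors, so it is easy by Eq. (4).

We next move many photons at once. Suppose that qubits hold integers $0\le k\le n\le N$, that mode $a$ holds $n$ photons, and that mode $b$ is empty. We want to reach $|n-k,k\rangle$. The beam splitter $W(\alpha)=\exp[\alpha(b^\dagger a-a^\dagger b)]$ with $\sin^2\alpha=k/n$ produces a binomial distribution of $n_b$. Its mean and most likely value are both $k$, and its variance is at most $n/4$.

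By Chebyshev's inequality, probability at least $3/4$ lies within $\sqrt n$ of $k$. For $n\geq1$ that range contains at most $3\sqrt n$ integers. The amplitude of $|n-k,k\rangle$ is therefore at least $1/(2N^{1/4})$, which also holds trivially for $n=0$.

Let $\tilde\alpha(n,k)$ be an easy approximation to $\alpha$ with error at most $1/(4N^2)$. The generator of $W$ has norm $n$ on the $n$-photon sector, so

$$|\langle n-k,k|W(\tilde\alpha)|n,0\rangle|\ge\frac1{2N^{1/4}}-\frac1{4N}\ge\frac1{4N^{1/4}}. \tag{6}$$

To apply $W(\tilde\alpha)$, we compute each bit of $\tilde\alpha$, let it control a fixed beam splitter, and uncompute it.

We now use fixed-point amplitude amplification [19]. It states the following. Suppose $W$ maps an initial state to a state whose overlap with a target has modulus at least $w$. Then $O(w^{-1}\log(2/\delta))$ uses of $W$, $W^\dagger$ and selective phases on the initial and target states raise the squared overlap to at least $1-\delta^2$. The phases depend only on $w$ and $\delta$.

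Here the initial and target states are identified by $n_b=0$ and $n_b=k$, so counting provides the selective phases. We choose $\delta=1/(4M\sqrt D)$. In $N^{1/4}D^{o(1)}$ steps we obtain

$$\big\|\,|\mathrm{out}\rangle-e^{i\phi(n,k)}|n-k,k\rangle\big\|\le2\delta \tag{7}$$

for all $n$ and $k$, with some phases $\phi(n,k)$.

The conversion circuit $V$ has one stage for each $\mu=M-1,\dots,1$. In an error-free run, stage $\mu$ starts with the label $r_\mu$ in the qubits. Mode $\mu+1$ holds $s_{\mu+1}$ photons, the lower modes are empty, and the higher modes hold their final occupations. The stage does the following.

1. It finds $k=s_\mu$ from Eq. (5) by binary search. Each bit of $k$ is an easy function of $r_\mu$ and the preceding bits.
2. It writes $r_{\mu-1}=r_\mu-f_\mu(k)$ into fresh qubits, erases $r_\mu$ using the inverse formula, and swaps the new label into place.
3. It counts mode $\mu+1$ to get $n$, and moves $k$ photons to mode $\mu$ by Eq. (7).
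4. It erases $k$ by subtracting the count of mode $\mu$, and erases $n$ by subtracting the counts of both modes.

By Eq. (4), $V$ takes $D^{1/3+o(1)}$ steps, hence $D^{11/24+o(1)}$ gates. The errors of the stages add at most linearly, so

$$\big\|V|r(\mathbf n)\rangle|N\rangle_M-e^{i\phi_{\mathbf n}}|0\rangle|\mathbf n\rangle\big\|\le2M\delta=\frac1{2\sqrt D}. \tag{8}$$

Qubits that are not displayed are in the state $|0\rangle$. On any input, $V$ keeps the $N$ photons in the $M$ modes. Some qubits may be left nonzero, but the scratch qubits used for arithmetic and selective phases are always restored.

It remains to remove the error. Let $P$ project onto the subspace where all qubits are zero. Its range is $|0\rangle\otimes\mathcal H_{N,M}$. Define $G:\mathbb C^D\to\mathcal H_{N,M}$ by

$$PV|r\rangle|N\rangle_M=|0\rangle\otimes G|r\rangle .$$

By Eq. (8), $G$ is within $1/2$ of a unitary in Frobenius norm, and hence in operator norm. It is therefore invertible, with $\|G^{-1}\|\le2$. Since $G$ is a known matrix, we can compensate for it in advance by choosing

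$$|\chi\rangle=g\,G^{-1}|\psi\rangle,\qquad g=\|G^{-1}|\psi\rangle\|^{-1}\ge\tfrac12 .$$

Then $PVU_\chi|\Omega\rangle=g\,|0\rangle|\psi\rangle$ exactly, where $|\Omega\rangle=|0\rangle|N\rangle_M$.

We add one more qubit, include it in the definitions of $P$ and $|\Omega\rangle$, and rotate it so that its amplitude on $|0\rangle$ is $1/(2g)$. Let $A$ be $VU_\chi$ together with this rotation, so that $PA|\Omega\rangle=\frac12|0\rangle|\psi\rangle$. One round of ordinary amplitude amplification [20] is now exact. The vector $(1-2P)A|\Omega\rangle=A|\Omega\rangle-|0\rangle|\psi\rangle$ has overlap $1/2$ with $A|\Omega\rangle$, and therefore

$$A\,(2|\Omega\rangle\langle\Omega|-1)\,A^\dagger\,(1-2P)\,A\,|\Omega\rangle=|0\rangle|\psi\rangle. \tag{9}$$

The two sign changes only test whether qubits are zero and whether $n_M=N$, so they take $D^{o(1)}$ steps. Equation (9) is thus a unitary circuit $U_\psi$ with $O(\sqrt D)+D^{11/24+o(1)}=O(\sqrt D)$ gates.

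Finally, let the input be unknown, and possibly mixed or entangled with an environment. We count each mode and measure the registers, resetting them each time. This costs $D^{11/24+o(1)}$ checks and leaves a known Fock state $|\mathbf n\rangle$. We then run the circuit $U_{\mathbf n}$ for that state backwards, which gives $|N\rangle_M$, and apply $U_\psi$.

*Two-photon implementation.* For $N=2$ we have $\sqrt D=\Theta(M)$, so only a constant number of gates per mode is available. A direct construction achieves this. By the Takagi factorization of a complex symmetric matrix,

$$|\psi\rangle=\Gamma(U)\sum_\mu\lambda_\mu|2\rangle_\mu .$$

Start from $|2\rangle_M$ and prepare an $M$-register in $\sum_\mu\lambda_\mu|\mu\rangle$. For each $\mu<M$, let the value $\mu$ control the exchange of modes $\mu$ and $M$. This gives $\sum_\mu\lambda_\mu|\mu\rangle|2\rangle_\mu$.

Next, for each $\mu<M$, count mode $\mu$ into two qubits, each carried by its own photon. Exchange the register values $\mu$ and $M$ if the count is 2, and undo the count. The register ends in $|M\rangle$, and $\Gamma(U)$ completes a circuit $U_\psi$ with $O(M)$ gates. An unknown input is treated as before, at a cost of $O(M)$ checks.

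We conclude that, *for all $N,M\ge2$, every pure state in $\mathcal H_{N,M}$ can be prepared deterministically from an arbitrary input with $O(\sqrt D)$ checks and $O(1)$ spare photons.*

*Optimality.* Consider any protocol with $S$ spare photons. Fix the input $|N\rangle_1$ and fix the polarizations of the spares, so that $m_0=S+1$ modes are initially occupied. Follow one sequence of at most $T$ outcomes that has nonzero probability and yields $|\psi\rangle$. Moving all PO operations to the end, we write the unnormalized output as

$$\Gamma(U)\prod_{j}\big[1\pm\Gamma(1-2Q_j)\big]\,|\mathrm{in}\rangle. \tag{10}$$

A change of basis among the initially empty modes leaves the input fixed. We may therefore assume that $Q_j$ acts within the first $m_0+2j$ modes. For either rank, $Q_j$ then ranges over a manifold of real dimension at most $4(m_0+2j-2)$. These dimensions sum to at most $4T(T+S)$.

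The output lies in $M+S$ fixed modes. It depends on $U$ only through one block of size $(M+S)\times(m_0+2T)$, which contributes $2(M+S)(2T+S+1)$ real parameters.

There are finitely many choices of signs and ranks. For each choice, the output ray is a smooth function of the parameters wherever Eq. (10) is nonzero. Pure states form a manifold of real dimension $2D-2$. By Sard's theorem, the reachable targets have measure zero unless

$$D-1\le2T(T+S)+(M+S)(2T+S+1). \tag{11}$$

Let $S$ be constant. For $N\ge3$, Eqs. (4) and (11) give $T\ge(1/\sqrt2-o(1))\sqrt D$. For $N=2$, we have $D=M(M+1)/2$, and Eq. (11) gives $T\ge\frac{\sqrt2-1}{2}M-O(1)$.

Hence *almost every target requires $\Omega(\sqrt D)$ checks in every successful run, even with a known input and postselection.* The optimal number of checks is $\Theta(\sqrt D)$.

The same order is optimal if the cross-Kerr gate $C_{ab}$ is supplied directly. Indeed, $U_\psi$ is built from this gate, and each gate can be replaced by three checks. For this gate, the state-preparation bound of Ref. [11] thus extends from dual-rail qubits to the whole of $\mathcal H_{N,M}$.

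*Role of the spare photons.* Suppose that a deterministic protocol uses no spare photon. Some check must have two possible outcomes on some pure input. Otherwise, by linearity, all inputs would produce the same outcomes and undergo the same unitary, which cannot map orthogonal states to $|\psi\rangle$.

For that input, take a check with two possible outcomes that is deepest in the tree of outcomes, and follow its odd result. All later checks have certain outcomes and leave the state unchanged. So $|\psi\rangle$ is obtained from an odd state by PO operations, and

$$\Gamma(R)|\psi\rangle=-|\psi\rangle \tag{12}$$

for some $R$ as in Eq. (1). Random PO operations, such as the depolarization of Ref. [3], do not help, because almost every realization must succeed by itself.

Condition (12) fails for $|N\rangle_1$ with $N$ even, since $\langle\Gamma(R)\rangle=R_{11}^N\ge0$. For any $N\geq2$ it also fails for $\sum_{\mu=1}^3\lambda_\mu|N\rangle_\mu$ with distinct nonzero $|\lambda_\mu|$. In that case $R$ must commute with the one-photon density matrix, so it acts as a sign on each of the three modes. All three signs would have to be negative, whereas $Q$ has rank at most two.

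Thus *without a spare photon some states, including $|2\rangle_1$, cannot be prepared deterministically.* The Bell and NOON states of Ref. [3] satisfy Eq. (12), in agreement with the known Bell analysis by parity checks [7,8].

One spare photon removes the obstruction. It serves as the helper and provides $C_{12}$. We may assume $M\ge3$, adding an empty mode if needed. The gate $C_{12}$ is not a PO operation on $\mathcal H_{N,M}$. It fixes every $|N\rangle_\mu$, so it could only be a set of phase shifts, and its phase is not linear in $\mathbf n$.

Oszmaniec and Zimborás [21] proved that, for $N\geq2$ and $M\ge3$, PO operations and any non-PO unitary on $\mathcal H_{N,M}$ generate a dense subgroup $\mathcal G$ of $U(D)$. To obtain exactness, consider the real span of the operators $YXY^\dagger$, where $Y\in\mathcal G$ and $X$ is a PO Hamiltonian. By density, this span is invariant under conjugation by all of $U(D)$. It contains the identity and a nonscalar operator, so it contains every Hermitian operator.

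Choose a basis $X_j$ of operators of this form. The products $\prod_je^{it_jX_j}$ lie in $\mathcal G$ and, by the inverse function theorem, cover a neighborhood of the identity. Hence $\mathcal G=U(D)$.

Now suppose the input is known only to lie in a subspace of dimension at least two. Rotate that subspace onto a span of Fock states in which $n_1$ takes both parities, and check mode 1. Either outcome lowers the dimension. After at most $D-1$ repetitions the state is known, and one more unitary gives $|\psi\rangle$. Thus *one spare photon is sufficient, and in general necessary, for deterministic preparation.* This argument does not give the optimal number of checks.

We now show that asymptotic determinism needs no spare photon. The key is an exact vacuum test of a mode $a$, using an empty mode $b$. We check the reflections $a\leftrightarrow e^{i\phi_j}b$ for $j=0,\dots,N$, with $\phi_0=0$ and $\phi_j=\phi_{j-1}+\pi/j$.

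A component with $n\ge1$ photons in $a$ stays in the span of $|n,0\rangle$ and $|0,n\rangle$. The even vector of check $j$ in that span is $|n,0\rangle+e^{in\phi_j}|0,n\rangle$. The even vectors of checks $n-1$ and $n$ are orthogonal, while the vacuum is always even. Hence an all-even record projects $a$ exactly onto the vacuum, and any other record certifies at least one photon in the pair $(a,b)$.

Powers of linear forms span the homogeneous polynomials. As in Ref. [9], we can therefore write $|\psi\rangle=\sum_{i=1}^{J}(v_i^\dagger)^N|\mathrm{vac}\rangle$, where the $v_i^\dagger$ are linear combinations of the output creation operators. One round runs as follows, and we restart after any failure.

1. Test every mode that may be occupied. At most $N$ tests report photons, so all photons are now in at most $2N$ known modes.
2. Apply a Haar-random PO operation to $2N$ modes containing them. The representation is irreducible, so the state becomes maximally mixed on $\mathcal H_{N,2N}$.
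3. Test all but one of these modes, and require vacuum. This heralds $|N\rangle_1$.
4. Check the exchanges $1\leftrightarrow2,\ 2\leftrightarrow3,\ \dots,\ J-1\leftrightarrow J$, and require even outcomes. This heralds $\sum_ic_i|N\rangle_i$ with known $c_i>0$.
5. For small $\gamma>0$, the map $a_i^\dagger\to\gamma c_i^{-1/N}v_i^\dagger$ is a contraction, and hence a block of a unitary. Apply that unitary and require vacuum in all modes outside the output. This heralds $|\psi\rangle$.

Each round uses a bounded number of checks and succeeds with a probability $p>0$ that does not depend on the past. Thus *with the devices of Ref. [3] alone, every state in $\mathcal H_{N,M}$ is prepared from any input, with failure probability $(1-p)^j$ after $j$ rounds.*

*Faulty parity check detector.* As in Ref. [3], let odd parity be misread with probability $\epsilon$ and even parity with probability $\epsilon'$. In that work the output has concurrence $(1-\epsilon)/(1-\epsilon+3\epsilon')$. We assume that misreadings are independent and that $\epsilon+\epsilon'<1$.

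Repeating a projective check does not disturb the state further. We therefore perform each check $q$ times, and compare the fraction of odd readings with the midpoint of $\epsilon'$ and $1-\epsilon$. By Hoeffding's inequality and a union bound, a deterministic protocol with $T$ checks then has fidelity

$$F\ge1-T\exp\!\big[-q\,(1-\epsilon-\epsilon')^2/2\big]. \tag{13}$$

For fixed error rates, any state can thus be prepared with infidelity at most $\eta$ using $O(\sqrt D\log(D/\eta))$ faulty checks.

*Conclusions.* We have shown that passive optics and a non-absorbing parity check detector prepare any state of $N$ photons in $M$ modes exactly, with certainty and from any input. With a constant number of reusable spare photons, the optimal number of checks is $\Theta(\sqrt D)$ for all $N,M\ge2$. Without spare photons, asymptotically deterministic preparation is always possible and deterministic preparation in general is not. One spare photon is enough for the latter.

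These results count uses of the detector. They assume lossless devices and photons that are indistinguishable in all other degrees of freedom. They do not count PO elements or the classical computation of $G^{-1}$, and we have not optimized the constants, which are large. It remains open whether a single spare photon can reach the optimal order, and whether Eq. (12) is also sufficient for deterministic preparation without one.
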